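\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[One change of variables proves the reverse quermassintegral inequality]{One change of variables proves the reverse quermassintegral inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A38, 52A39, 52A20}

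\begin{document}

\begin{abstract}
Chernov, Drach and Tatarko proved a \emph{reverse quermassintegral inequality} for \emph{$\lambda$-concave} bodies in $\R^{n+1}$, with equality exactly for \emph{sausage bodies}. We give a short proof of their theorem that starts from the local definition of $\lambda$-concavity and uses only support functions and calculus. A change of variables writes the volume of a parallel body as an integral of a product of $n+1$ linear factors. The inequality then holds under the integral sign, and the equality case is read off from the rank of a covariance matrix.

\vspace{0.3cm}

\noindent{\it Keywords:} $\lambda$-concavity; reverse isoperimetric inequality; quermassintegrals; sausage body; moment map.
\end{abstract}

\maketitle

\section{Introduction}

By the \emph{isoperimetric inequality}, the surface area of a convex body bounds its volume from above. A \emph{reverse isoperimetric problem} asks for a bound from below, which can exist only if flat bodies are somehow excluded. Ball \cite{Bal} excluded them by allowing an affine change of position. Howard and Treibergs \cite{HTr}, working in the plane, bounded the curvature instead. For convex bodies with curvature at least $\lambda$ the problem was recently solved in all dimensions by Drach and Tatarko \cite{DT2}.

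This paper concerns convex bodies with curvature at most $\lambda$, called \emph{$\lambda$-concave}. For them the problem was solved by Chernov, Drach and Tatarko \cite{CDT}, as one case of a family of linear inequalities between three quermassintegrals. Their proof begins with Blaschke's rolling theorem \cite{Bla, BrStr}, which represents the body as the Minkowski sum of a convex \emph{core} and a ball. It continues by induction on the dimension, using Kubota's formula and the Steiner formula for inner parallel bodies.

The simplest earlier proof of the full statement that we know of is due to Saor\'in G\'omez and Yepes Nicol\'as \cite{SY}, who also allow any convex body in place of the ball. They assume the decomposition into a Minkowski sum, so for $\lambda$-concave bodies the rolling theorem is still needed. They expand three consecutive quermassintegrals in terms of those of the core, and simplify the resulting sums of binomial coefficients. They conclude by two facts from Brunn--Minkowski theory: the quermassintegrals of the core are non-negative, and its dimension determines which of them vanish. A short proof of a weaker inequality was given by Nayar \cite{Na}; see also \cite[Section 1.2]{DT1}.

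Our aim is a proof that imports none of these results and needs no induction, approximation or binomial sums. It consists of two short lemmas and the expansion of a product. Apart from the definition of a support function and its basic properties, it uses the change of variables formula and the diagonalization of a symmetric matrix.

\subsection{Further motivation.}

Let $B$ be the closed unit ball of $\R^{n+1}$ centered at the origin. If a convex body $K$ has smooth boundary of positive curvature, with support function $h$ and principal radii of curvature $\rho_1, \ldots, \rho_n$, then
\[
\Vol_{n+1}(K+tB) = \frac{1}{n+1}\int_{\mathbb S^n} (h+t)(\rho_1+t)\cdots(\rho_n+t).
\]
If $K$ is $1$-concave and contains $B$, then all $n+1$ numbers $h, \rho_1, \ldots, \rho_n$ are at least $1$. As we shall see, this alone forces the inequalities of \cite{CDT}. But the formula does not apply to a sausage body other than a ball, and passing to a limit would lose the equality case. We therefore replace it by a formula of the same shape that is exact for every $1$-concave body (Lemma~\ref{Lem:Product}).

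\subsection{The main results.}

Throughout, $n \geq 1$, and a \emph{convex body} is a compact convex subset of $\R^{n+1}$ with interior points. The following two notions are taken from \cite{CDT}.

\begin{definition}[$\lambda$-concave body]
\label{Def:Concave}
Let $\lambda>0$. A convex body $K$ is \emph{$\lambda$-concave} if each $p \in \partial K$ lies on the boundary of a closed ball of radius $1/\lambda$ whose points sufficiently close to $p$ all belong to $K$.
\end{definition}

\begin{definition}[$\lambda$-sausage body]
The convex hull of two balls of radius $1/\lambda$, which may coincide, is called a \emph{$\lambda$-sausage body}.
\end{definition}

The \emph{quermassintegrals} $W_0(K), \ldots, W_{n+1}(K)$ are defined by
\begin{equation}
\label{Eq:Steiner}
\Vol_{n+1}(K+tB) = \sum_{l=0}^{n+1} \binom{n+1}{l} W_l(K)\, t^l, \qquad t \geq 0.
\end{equation}

\begin{MainTheorem}[Reverse quermassintegral inequality, \cite{CDT}]
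\label{Thm:A}
For every $\lambda$-concave body $K \subset \R^{n+1}$ and all integers $0 \leq i<j<k \leq n+1$,
\begin{equation}
\label{Eq:Main}
(k-j)\frac{W_i(K)}{\lambda^i} + (i-k)\frac{W_j(K)}{\lambda^j} + (j-i)\frac{W_k(K)}{\lambda^k} \geq 0.
\end{equation}
For each such triple, the bodies giving equality are exactly the $\lambda$-sausage bodies.
\end{MainTheorem}

Here $W_0(K)$ is the volume, $(n+1)W_1(K)$ is the surface area, and $W_{n+1}(K)$ is the volume $\omega_{n+1}$ of $B$. So the triple $(0,1,n+1)$ gives the following.

\begin{MainTheorem}[Reverse isoperimetric inequality, \cite{CDT}]
\label{Thm:B}
Every $\lambda$-concave body $K \subset \R^{n+1}$ satisfies
\[
\Vol_{n+1}(K) \geq \frac{\Vol_n(\partial K)}{n\lambda} - \frac{\omega_{n+1}}{n\lambda^{n+1}},
\]
with equality exactly for the $\lambda$-sausage bodies. \qed
\end{MainTheorem}

The tools in our proof have earlier sources. The use of the core is common to \cite{CDT} and \cite{SY}. Lemma~\ref{Lem:Core} is a form of Blaschke's theorem, and its proof by a difference of support functions follows the idea of Weil's theorem on locally embeddable bodies (see \cite[Section 3.2]{Sch}). Parametrizing Minkowski sums by gradients of convex functions, in particular by the \emph{moment map} used below, is due to Gromov \cite{Gr}; see also \cite{ADM}. The passage from consecutive indices to arbitrary ones is standard \cite[Section 7.4]{Sch}. Our contribution is to apply the moment map to the core. This reduces both the inequality and its equality case to the single identity \eqref{Eq:Key}.

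Section~\ref{Sec:Background} constructs the core, and Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:A}. Section~\ref{Sec:Remarks}, which is not needed for the proof, compares the argument with \cite{SY}.

\section{General background on support functions and cores}
\label{Sec:Background}

The \emph{support function} of a non-empty compact convex set $C$ is $h_C(u) = \max_{y \in C} y \cdot u$. It determines $C$, and $h_{C+B}(u) = h_C(u) + |u|$. Every convex, positively $1$-homogeneous function $\R^{n+1} \to \R$ is the support function of such a set \cite[Section 1.7]{Sch}.

\begin{lemma}[Core of a $1$-concave body]
\label{Lem:Core}
If $K$ is $1$-concave, then $K = C+B$ for a unique non-empty compact convex set $C$.
\end{lemma}

\begin{proof}
We must show that the continuous function $g(u) = h_K(u) - |u|$ is convex. Given $u \neq 0$, choose $p \in \partial K$ with $p \cdot u = h_K(u)$, and let $c+B$ be the ball at $p$ from Definition~\ref{Def:Concave}. The function $y \mapsto y \cdot u$ has a local maximum on this ball at $p$, so $p = c + u/|u|$. For $v$ near $u$ we thus have $c + v/|v| \in K$. Hence $g(v) \geq c \cdot v$, with equality at $v = u$, and therefore
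\begin{equation}
\label{Eq:Local}
g(u+w) + g(u-w) \geq 2g(u) \quad \text{for all sufficiently small } w.
\end{equation}

Take a segment that misses the origin, and subtract from $g$ the affine function that agrees with it at the endpoints. If the difference had a positive maximum on the segment, then \eqref{Eq:Local} would fail at the first point where this maximum is attained. So $g$ lies below its chord on every such segment. Since $n+1 \geq 2$, every segment is a limit of such segments, and $g$ is convex.
\end{proof}

The set $C$ is the \emph{core} of $K$, and $\dim C$ denotes the dimension of its affine hull. The convex hull of $a+B$ and $b+B$ is $[a,b]+B$, so $K$ is a $1$-sausage body if and only if $\dim C \leq 1$.

\section{Proof of the reverse quermassintegral inequality (Theorem~\ref{Thm:A})}
\label{Sec:Proof}

Passing from $K$ to $\lambda K$ multiplies $W_l$ by $\lambda^{n+1-l}$, so we may take $\lambda = 1$. Let $K = C+B$ as in Lemma~\ref{Lem:Core}, and write $W_l = W_l(K)$.

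\begin{lemma}[Product formula]
\label{Lem:Product}
There are a measure $\mu$ with positive density on $\R^{n+1}$ and continuous functions $r_0, \ldots, r_n \colon \R^{n+1} \to [1,\infty)$ such that
\begin{equation}
\label{Eq:Product}
\Vol_{n+1}(K+tB) = \int_{\R^{n+1}} (r_0+t)\cdots(r_n+t)\, d\mu \qquad \text{for all } t \geq 0.
\end{equation}
At every point, exactly $\dim C$ of these functions are greater than $1$.
\end{lemma}

\begin{proof}
Let $\nu$ be the $(\dim C)$-dimensional Lebesgue measure on $C$ (a unit mass if $C$ is a point), and put
\[
\phi(u) = \log \int_C e^{u \cdot y}\, d\nu(y), \qquad \psi(u) = \sqrt{1+|u|^2}.
\]
Then $\nabla\phi(u)$ and $\nabla^2\phi(u)$ are the mean and the covariance matrix of the probability measure proportional to $e^{u \cdot y}\, d\nu(y)$. Hence $\nabla\phi(u) \in C$, and $\nabla^2\phi(u)$ is positive semidefinite. Its kernel consists of the vectors $v$ for which $y \cdot v$ is constant on $C$, so its rank is $\dim C$. Also, $|\nabla\psi| < 1$ and $Q := \nabla^2\psi$ is positive definite.

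The function $f = \phi + (1+t)\psi$ has a positive definite Hessian, so $\nabla f$ is a diffeomorphism onto its image. This image is the interior $\{x : \dist(x,C) < 1+t\}$ of $K+tB$. Indeed, it lies in this set by the previous paragraph. Conversely, suppose $\dist(x,C) < \delta < 1+t$. The set $A = \{y \in C : |y-x| < \delta\}$ has $\nu(A) > 0$, and integrating over $A$ alone gives
\[
f(u) - x \cdot u \geq \log \nu(A) + (1+t-\delta)|u|.
\]
So the left-hand side attains a minimum, and there $\nabla f = x$.

By the change of variables formula,
\[
\Vol_{n+1}(K+tB) = \int_{\R^{n+1}} \det\bigl(\nabla^2\phi + (1+t)Q\bigr)\, du.
\]
It remains to put $d\mu = \det Q\, du$ and to let $r_0 - 1 \leq \dots \leq r_n - 1$ be the eigenvalues of $Q^{-1/2}(\nabla^2\phi)\,Q^{-1/2}$, a positive semidefinite matrix of rank $\dim C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
For a polynomial $F$ in $r_0, \ldots, r_n$, let $\langle F \rangle$ be the $\mu$-integral of the average of $F$ over all permutations of these $n+1$ variables. The coefficient of $t^l$ in $(r_0+t)\cdots(r_n+t)$ is the sum of the $\binom{n+1}{l}$ products of $n+1-l$ distinct variables. These products are positive, hence integrable by \eqref{Eq:Product}, and they all have the same value of $\langle\,\cdot\,\rangle$. By \eqref{Eq:Steiner} and \eqref{Eq:Product}, this value is $W_l$. Multiplying out the first two factors below, we get for $0 \leq l \leq n-1$
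\begin{equation}
\label{Eq:Key}
\bigl\langle (r_0-1)(r_1-1)\, r_2 \cdots r_{n-l} \bigr\rangle = W_l - 2W_{l+1} + W_{l+2}.
\end{equation}

For every permutation the product on the left is non-negative. If $\dim C \leq 1$, it vanishes identically. If $\dim C \geq 2$, then at every point it is positive for some permutation. So the sequence $D_l = W_l - W_{l+1}$, $0 \leq l \leq n$, is constant if $K$ is a $1$-sausage body, and strictly decreasing otherwise. The left-hand side of \eqref{Eq:Main} equals
\[
(k-j)(W_i - W_j) - (j-i)(W_j - W_k) = \sum_{a=i}^{j-1}\, \sum_{b=j}^{k-1} (D_a - D_b),
\]
which is zero in the first case and positive in the second.
\end{proof}

\section{Concluding remarks}
\label{Sec:Remarks}

\subsection{The key identity in terms of mixed volumes.}

The quantity in \eqref{Eq:Key} is the one shown to be non-negative in \cite{CDT} and in \cite[Lemma 2.1]{SY}. Much of our saving lies in the theory that no longer has to be developed first. For a reader who takes that theory for granted, as \cite{SY} does, the factorization still removes the computation.

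Recall that the mixed volume $V$ is symmetric, Minkowski additive in each argument and non-negative. It is positive if and only if one can choose a segment in each argument so that the directions are linearly independent \cite[Section 5.1]{Sch}. Since $W_l = V(K[n+1-l], B[l])$, where brackets indicate repetition, and $K = C+B$, additivity in two arguments gives
\[
W_l - 2W_{l+1} + W_{l+2} = V\bigl(C, C, K[n-1-l], B[l]\bigr).
\]
This is non-negative, and positive exactly when $\dim C \geq 2$. With these facts granted, this one line replaces both Lemma~\ref{Lem:Product} and \eqref{Eq:Key}.

\subsection{Differences of higher order.}

One may subtract $1$ from any number of factors in \eqref{Eq:Key}. For $m \geq 1$ and $0 \leq l \leq n+1-m$, this gives
\[
\sum_{s=0}^{m} (-1)^s \binom{m}{s} W_{l+s} = \bigl\langle (r_0-1)\cdots(r_{m-1}-1)\, r_m \cdots r_{n-l} \bigr\rangle \geq 0,
\]
with equality if and only if $\dim C < m$. This is the Euclidean case of \cite[Proposition 3.1]{SY}, which is proved there through a separate lemma on alternating sums of binomial coefficients.

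\end{document}
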